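# Tight Bounds for Fair and Efficient Completion of Indivisible Goods

Claude

*Autonomous unpublished manuscript*

## Abstract

In the completion problem of Prakash HV, Igarashi and Vaish, some indivisible goods are frozen with particular agents, and the rest must be assigned so that the whole allocation is fair. Deciding whether an EF1 completion exists is NP-complete. We determine how close to the fairest completion one can get in polynomial time.

For $n$ agents with arbitrary additive valuations, whenever an EF$k$ completion exists, we compute a completion in which any envy disappears after adding $k+O(\sqrt n)$ goods to the envious agent's bundle and removing $O(\sqrt n)$ goods from the envied one. Unless P = NP, the order $\sqrt n$ cannot be improved and the additions cannot be dispensed with. If only removals are allowed, the best achievable additive error in $k$ is $1$ for lexicographic valuations, $\Theta(\sqrt n)$ for binary valuations, and unbounded for additive valuations.

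We also prove that EF1+PO completion and MMS+PO completion are NP-complete for lexicographic valuations, which settles two open problems. Finally, the best maximin share guarantee for a Pareto optimal frozen allocation is exactly $1/n$.

## 1 Introduction

A division of indivisible resources often starts after some decisions have been made. A will may name the recipients of a few assets, or a department may have promised certain courses to certain teachers. Prakash HV, Igarashi and Vaish [1] call such goods *frozen* and ask whether the other goods can be assigned so that the overall outcome is fair. Without frozen goods, an allocation that is envy-free up to one good (EF1) always exists [2, 3]. With them, deciding existence is NP-complete for binary, lexicographic and general additive valuations [1].

The remaining goods must be handed out regardless. It therefore matters how much fairness has to be given up to obtain an efficient algorithm. NP-completeness does not answer this. It is consistent with an algorithm that always finds an EF2 completion when an EF1 completion exists.

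The following example shows what such an algorithm would face. One heir needs half of the remaining goods to catch up with a wealthy sibling. Each of many other heirs cares about some subset of these goods, and will envy her if she takes more than half of that subset. Her bundle must then split many sets evenly at once. This is the problem of discrepancy minimization, and we show that it governs the approximability of completion.

| Valuations | Question | Known from [1] | This paper |
|---|---|---|---|
| Binary | least $k$ with an EF$k$ completion | NP-hard | additive error $\Theta(\sqrt n)$ (Th. 1, 2) |
| Lexicographic | least $k$ with an EF$k$ completion | NP-hard | additive error $1$ (Th. 3) |
| Lexicographic | EF1+PO, MMS+PO | open | NP-complete (Cor. 1) |
| Additive | least $k$ with an EF$k$ completion | NP-hard | inapproximable (Th. 5) |
| Additive | adding and removing goods | not studied | additive error $\Theta(\sqrt n)$ (Th. 1, 6) |
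| Additive | MMS ratio, PO frozen allocation | $O(1/\log n)$ | exactly $1/n$ (Th. 7) |

*Table 1: Summary of results. The errors are the best possible in polynomial time unless P = NP.*

**Our Contributions.** Table 1 lists our results.

- For *binary additive* valuations, we approximate the least envy of a completion within an additive $O(\sqrt n)$, and we prove a matching hardness result. Both hold together with Pareto optimality (PO). The algorithm also handles forbidden assignments and chores, two extensions proposed in [1].
- For *lexicographic* valuations, an error of one good suffices. Requiring PO removes all approximability. A single reduction proves this and resolves both lexicographic problems left open in [1].
- For *general additive* valuations, it is NP-hard to find an EF$k$ completion for any fixed $k$, even when an envy-free one exists. Once an agent may also add goods to her own bundle when comparing, the optimal error $O(\sqrt n)$ is achievable, with no bound on the values. We also determine the exact maximin share (MMS) guarantee.

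**Related Work.** The closest work is [1]. Deligkas et al. [4] study the parameterized complexity of extending a partial allocation to an envy-free one. Boehmer and Kreisel [5] study fair division among agents with initial utilities.

Manurangsi and Suksompong [6] connected discrepancy with envy-freeness among groups. They used multicolor discrepancy bounds [7] and the hardness theorem of Charikar, Newman and Nikolov [8]. We use the same hardness theorem, and we follow their idea of controlling the most valuable goods by their number.

Completion requires rounding an arbitrary fractional allocation, in which different goods are shared in different proportions. Our rounding lemma obtains a Spencer-type bound [9] in this setting. It combines the Beck–Fiala method [10] with a separate copy, for each bundle, of the potential argument of Levy, Ramadas and Rothvoss [11]. These methods are not new here. The relaxation that both adds and removes goods is due to Barman and Krishnamurthy [12].

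## 2 Preliminaries

**Problem instance.** There is a set $N=[n]$ of $n\ge2$ agents, a set $M$ of $m$ goods, and a partial allocation $F=(F_1,\dots,F_n)$ of frozen goods. Let $U=M\setminus\bigcup_iF_i$ be the set of unallocated goods.

**Valuation function.** Each agent $i$ has an additive valuation $v_i$ with nonnegative rational values. It is *binary* if every good has value $0$ or $1$. The agent *approves* the goods of value $1$. It is *lexicographic* if the agent has a strict ranking of $M$ and, of two distinct bundles, prefers the one containing the best good in their symmetric difference.

**Frozen allocation and completion.** We call a partition $A=(A_1,\dots,A_n)$ of $M$ a *completion* if $F_i\subseteq A_i$ for all $i$. A *fractional completion* is a matrix $x\in[0,1]^{M\times N}$ with $\sum_jx_{gj}=1$ for every good $g$, and $x_{gj}=1$ whenever $g\in F_j$. We write $x_j$ for its $j$th column. For a vector $b\in\mathbb R^M$, let $b(S)=\sum_{g\in S}b_g$ and $b(x_j)=\sum_gb_gx_{gj}$.

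**Fairness notions.** An allocation is EF$(s,t)$ if, for all agents $i,j$, there are sets $S,T\subseteq M$ with $|S|\le s$, $|T|\le t$ and
$$v_i(A_i\cup S)\ge v_i(A_j\setminus T).$$
It is EF$k$ if it is EF$(0,k)$, and *envy-free* if it is EF0. Let $k^*$ be the least $k$ for which the instance has an EF$k$ completion.

Following [1], the *maximin share* of agent $i$ is $\mu_i=\max_A\min_jv_i(A_j)$, where $A$ ranges over completions. A completion is $\alpha$-MMS if $v_i(A_i)\ge\alpha\mu_i$ for all $i$. It is MMS if this holds with $\alpha=1$.

**Pareto optimality.** An allocation is PO if no other allocation makes some agent better off and none worse off. As in [1], the dominating allocation may move frozen goods. The frozen allocation is PO if it is PO among allocations of the frozen goods.

We use three facts. The first two follow directly from the definitions.

**Fact 1.** For binary valuations, $A$ is EF$k$ if and only if $v_i(A_j)-v_i(A_i)\le k$ for all $i,j$. In particular, EF$(s,t)$ implies EF$(s+t)$. An allocation is PO if and only if every good that someone approves is held by an agent who approves it.

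**Fact 2.** For lexicographic valuations, $A$ is EF$k$ if and only if, for all $i\ne j$, the bundle $A_j$ has at most $k$ goods that $i$ ranks above every good in $A_i$.

**Fact 3** ([13]). For lexicographic valuations, $A$ is PO if and only if it results from a picking sequence, that is, a sequence of turns in each of which one agent takes her favorite remaining good.

## 3 Binary Additive Valuations

**Envy-Freeness Up to $k$ Goods.** We begin with the lower bound.

**Theorem 1.** *There is a constant $c>0$ such that, for binary valuations, it is NP-hard to distinguish instances with an envy-free and PO completion from instances with $k^*>c\sqrt n$. This holds even when the frozen allocation is PO.*

The *discrepancy* of a family $\mathcal S$ of subsets of $E$ is
$$\min_{X\subseteq E}\ \max_{S\in\mathcal S}\ \bigl|\,2|X\cap S|-|S|\,\bigr|.$$
Charikar, Newman and Nikolov [8] proved that there are constants $K,\gamma>0$ with the following property. Given at most $Kt$ subsets of a $t$-element set, it is NP-hard to distinguish discrepancy $0$ from discrepancy at least $\gamma\sqrt t$.

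Our reduction follows the example in the Introduction. The agents who watch the subsets could be appeased with goods of their own, so we add guards to prevent this.

*Proof of Theorem 1.* Let $(E,\mathcal S)$ be such a set system, with $|E|=t$. A set of odd size rules out discrepancy $0$, and instances with bounded $t$ can be solved directly. We may therefore assume that all sets have even size and that $t$ is large.

Let $U$ consist of $E$ and $t$ padding goods, so that $|U|=2t$. Create agents $a$ and $b$, and $t$ *guards*. For every $S\in\mathcal S$ and each $T\in\{S,\,U\setminus S\}$, create a *watcher* $w_T$. Then $n\le(2K+3)t$.

Agent $b$ has $2t$ frozen goods, and every other agent has $t$. Each agent approves all her own frozen goods, so $F$ is PO. The only other approvals are as follows.

- Agent $a$ approves $U$ and $F_b$.
- Every guard approves $U$ and the frozen goods of all watchers.
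- Watcher $w_T$ approves $T$ and exactly $t-|T|/2$ goods of $F_a$.

Suppose the discrepancy is $0$. Take a subset of $E$ that halves every $S\in\mathcal S$, and extend it with padding goods to a set $X$ of size $t$. Then $|X\cap T|=|T|/2$ for every watcher $w_T$. Give $X$ to $a$, and give one of the other $t$ goods of $U$ to each guard.

Agent $a$ has utility $2t$ and values no bundle above $2t$. Each guard has utility $t+1$ and values every other bundle at most $t$. Each watcher has utility $t$, values $A_a$ at exactly $t$, and values every other bundle at most $1$. Agent $b$ approves only her own goods. The completion is therefore envy-free, and it is PO by Fact 1.

Conversely, let $A$ be an EF$k$ completion and put $X=A_a\cap U$. Agent $a$ values $A_b$ at least $2t$, so
$$|X|\ge t-k. \tag{1}$$
Some guard receives at most two goods of $U$ and has utility at most $t+2$. She values the bundle of a watcher $w$ at $t+|A_w\cap U|$. Hence every watcher receives at most $k+2$ goods of $U$ and has utility at most $t+k+2$. Watcher $w_T$ values $A_a$ at $t-|T|/2+|X\cap T|$, and so
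$$|X\cap T|\le |T|/2+2k+2. \tag{2}$$
Apply (2) to $T=S$ and to $T=U\setminus S$, and use (1). This gives
$$|S|/2-3k-2\le|X\cap S|\le|S|/2+2k+2.$$
The set $X\cap E$ thus shows that the discrepancy is at most $6k+4$. If the discrepancy is at least $\gamma\sqrt t$, then $k^*\ge(\gamma\sqrt t-4)/6>c\sqrt n$ for a suitable constant $c$. ∎

The matching upper bound rests on the following lemma, proved in Appendix A. Its error depends on neither the number of goods nor the number of bundles.

**Lemma 1.** *There is an absolute constant $C$ with the following property. Let $x$ be a fractional completion and let $r\ge2$. Suppose each $j\in N$ is given at most $r$ vectors in $[-1,1]^M$. One can compute in polynomial time a completion $A$ such that $g\in A_j$ only if $x_{gj}>0$, and*
$$|b(A_j)-b(x_j)|\le C\sqrt r$$
*for every $j$ and every vector $b$ given to $j$.*

**Theorem 2.** *For binary valuations, an EF$(k^*+O(\sqrt n))$ completion can be computed in polynomial time. If an EF$k$+PO completion exists, then an EF$(k+O(\sqrt n))$+PO completion can be computed in polynomial time.*

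*Proof.* Solve the linear program that minimizes $z$ over fractional completions $x$, subject to $v_i(x_j)-v_i(x_i)\le z$ for all $i,j$. Its optimum is at most $k^*$. Apply Lemma 1, giving every $j$ the $n$ vectors $v_1,\dots,v_n$. The resulting completion satisfies
$$v_i(A_j)-v_i(A_i)\le k^*+2C\sqrt n\qquad\text{for all }i,j.$$
Fact 1 gives the first claim.

For the second claim, add the constraint $x_{gj}=0$ whenever $j$ does not approve $g$ but someone else does. Every PO completion satisfies these constraints. The rounding preserves zero entries, so its output is PO. ∎

The same proof allows any set of forbidden assignments, arbitrary values for frozen items, and values in $[-1,1]$ for unallocated items. In this more general setting, which includes chores, it minimizes $\max_{i,j}(v_i(A_j)-v_i(A_i))$ within an additive $2C\sqrt n$.

## 4 Lexicographic Valuations

**Envy-Freeness Up to $k$ Goods.** For lexicographic valuations, deciding whether $k^*\le1$ is NP-complete [1, Theorem 3]. The next result is therefore optimal unless P = NP.

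**Theorem 3.** *For lexicographic valuations, an EF$(k^*+1)$ completion can be computed in polynomial time.*

*Proof.* Call agent $i$ *$k$-needy* if some $F_j$ with $j\ne i$ has more than $k$ goods that she ranks above every good in $F_i$. Call a good $g$ *$k$-sufficient* for $i$ if no $F_j$ with $j\ne i$ has more than $k$ goods that she ranks above $g$.

By Fact 2, in an EF$k$ completion the best good of every $k$-needy agent belongs to $U$ and is $k$-sufficient for her. The $k$-needy agents can then be matched to distinct $k$-sufficient goods of $U$. Compute the least $k_0$ for which such a matching exists, together with the matching. We have $k_0\le k^*$.

Now repeat the following step for as long as possible. Find an agent and an unmatched good of $U$ such that she is unmatched or prefers that good to her matched good. Match her to it, releasing her old good. Each agent improves at most $m$ times, and needy agents keep $k_0$-sufficient goods. At the end, give each agent her matched good and give all leftover goods to agent $1$.

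Fix $i\ne j$ and count the goods in $A_j$ that $i$ ranks above her entire bundle. At most $k_0$ of them are frozen, and at most one is the good matched to $j$. None is a leftover good: if there are leftovers, then $i$ is matched and prefers her matched good to all of them. By Fact 2, the completion is EF$(k_0+1)$. ∎

**Pareto Optimality.** Every sequencible frozen allocation has a PO completion [1]. However, the frozen goods restrict the order in which agents can pick, and these restrictions can encode a Boolean formula.

**Theorem 4.** *Let $k\ge1$ be fixed or given in unary. For lexicographic valuations, it is NP-hard to distinguish the following cases, even when the frozen allocation is PO:*

1. *Some completion is simultaneously EF1, MMS and PO.*
2. *No PO completion is EF$k$, and no PO completion is MMS.*

*Proof.* We reduce from 3-SAT. Consider a formula with $\nu\ge1$ variables and $\kappa\ge1$ clauses, each with three literal occurrences.

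*Construction.* There are $2\nu+1$ *keepers*: an agent $K_\ell$ for each literal $\ell$, and an agent $K_0$. Keeper $K_\ell$ has one frozen good $f_\ell$, and $K_0$ has one frozen good $f_0$.

The other agents are *seekers* and have no frozen goods. There is a seeker $a_x$ for each variable $x$, and a seeker $a_{C,\ell}$ for each occurrence of a literal $\ell$ in a clause $C$. Thus $n=3\nu+3\kappa+1\ge7$.

The unallocated goods are a good $g_\ell$ for each literal, three goods $z_C,y_C,y'_C$ for each clause, and a set $D=\{d_1,\dots,d_{kn+1}\}$. Everyone ranks the goods of $D$ in the order of their indices. The rankings begin as follows and continue arbitrarily:
$$
\begin{aligned}
K_\ell&:\quad D\succ g_\ell\succ f_\ell,\\
K_0&:\quad D\succ \{z_C: C\text{ a clause}\}\succ f_0,\\
a_x&:\quad f_0\succ g_x\succ g_{\neg x}\succ D,\\
a_{C,\ell}&:\quad f_\ell\succ z_C\succ y_C\succ y'_C\succ D.
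\end{aligned}
$$
The *targets* of a seeker are the unallocated goods that she ranks above $D$. Every keeper holds her favorite frozen good, so $F$ is PO.

*A satisfying assignment gives case 1.* Use the following picking sequence.

1. The keepers pick once each. Then $K_0$ picks the rest of $D$.
2. For every true literal $\ell$, keeper $K_\ell$ picks $g_\ell$ and then $f_\ell$.
3. For every clause $C$, one seeker $a_{C,\ell}$ with $\ell$ true picks $z_C$.
4. Keeper $K_0$ picks $f_0$.
5. Every $a_x$ picks the remaining one of $g_x,g_{\neg x}$.
6. For every false literal $\ell$, keeper $K_\ell$ picks $f_\ell$.
7. For every clause $C$, its other two seekers pick $y_C$ and $y'_C$.

Each pick is the picker's favorite remaining good, and each frozen good goes to its owner. The result is therefore a PO completion.

For every agent, the goods that she ranks above her own best good lie in distinct bundles. So the completion is EF1 by Fact 2. Every agent also holds one of her top $n-1$ goods. Any partition into $n$ bundles has a bundle containing none of those goods, and she prefers her own bundle to it. So the completion is MMS.

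*A PO completion that is EF$k$ or MMS gives a satisfying assignment.* Fix a picking sequence for such a completion $A$. Every keeper ranks $D$ above her frozen good, so all of $D$ is picked before any frozen good. Every seeker ranks another agent's frozen good first, so she picks only after that good is gone. Hence no seeker holds a good of $D$.

We claim that every seeker holds one of her targets. Otherwise, she ranks every good of $D$ above her entire bundle. Some bundle contains more than $k$ goods of $D$, so $A$ is not EF$k$. Moreover, placing $d_1,\dots,d_n$ in different bundles shows that her maximin share is at least her value for $d_n$. So $A$ is not MMS either. This proves the claim.

Declare a literal $\ell$ true if $g_\ell$ is picked before $f_0$. Seeker $a_x$ picks one of $g_x,g_{\neg x}$ after $f_0$, so no variable has both literals true. Extend this to a full assignment arbitrarily.

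Consider a clause $C$. Its three seekers have the same three targets, so one of them, say $a_{C,\ell}$, holds $z_C$. The rankings of $K_\ell$, $a_{C,\ell}$ and $K_0$ force the goods
$$g_\ell,\quad f_\ell,\quad z_C,\quad f_0$$
to be picked in this order. Thus $\ell$ is true and $C$ is satisfied. ∎

EF1 can be checked directly. PO can be checked by repeatedly deleting a good that is its owner's favorite among the remaining goods. Maximin shares can be computed in polynomial time [1, Proposition 4]. We obtain the following answer to the two open problems.

**Corollary 1.** *For lexicographic valuations, EF1+PO-Completion and MMS+PO-Completion are NP-complete.*

## 5 General Additive Valuations

**Envy-Freeness Up to $k$ Goods.** For general additive valuations, removing goods alone permits no approximation. The proof adapts the 3-Partition reduction in [1] by dividing the frozen value among many small goods.

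**Theorem 5.** *Let $k\ge0$ be fixed or given in unary. For identical additive valuations, it is NP-hard to distinguish instances with an envy-free completion from instances with no EF$k$ completion.*

*Proof.* In 3-Partition, we are given $3r$ integers strictly between $T/4$ and $T/2$, with sum $rT$. We must decide whether they split into $r$ groups of sum $T$. This is NP-hard even when $T$ is polynomially bounded [14].

Create $r+1$ identical agents and one unallocated good for each integer, with that value. Give agent $r+1$ exactly $(k+1)T$ frozen goods, each of value $1/(k+1)$.

A valid partition gives an envy-free completion. Conversely, in any completion, the bundle of agent $r+1$ is worth more than $T-1$ after any $k$ goods are removed. The other agents have integer utilities. In an EF$k$ completion, each of them therefore receives at least $T$, and hence exactly $T$. Their bundles form a valid partition. ∎

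Allowing hypothetical additions removes this obstacle. The following is our main algorithmic result.

**Theorem 6.** *For additive valuations, one can compute in polynomial time a completion that is*
$$\mathrm{EF}\bigl(k^*+O(\sqrt n),\ O(\sqrt n)\bigr).$$
*The same holds with forbidden assignments, with $k^*$ defined over the permitted completions.*

By Theorem 5, the additions are necessary unless P = NP. By Theorem 1 and Fact 1, it is NP-hard to find an EF$(s,t)$ completion with $s+t\le c\sqrt n$, even when $k^*=0$.

*Proof.* For an integer $k\ge0$, consider the following linear system. Its variables are a fractional completion $x$, which is zero on forbidden pairs, and a matrix $y\ge0$ of hypothetical additions:
$$
y_{gi}\le1-x_{gi},\qquad \sum_{g}y_{gi}\le k,\qquad v_i(x_i)+v_i(y_i)\ge v_i(x_j)\qquad(g\in M;\ i,j\in N). \tag{3}
$$
An EF$k$ completion $B$ gives a solution. Indeed, let $y_i$ indicate the $k$ goods outside $B_i$ that $i$ values most, or all of them if there are fewer. These goods are worth at least as much to $i$ as any $k$ goods removed from another bundle. Compute the least feasible $k$, which is at most $k^*$, and a solution $(x,y)$.

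*Choosing the vectors.* Let $\Delta=C\sqrt{2n}$, with $C$ as in Lemma 1. For each ordered pair $(i,j)$, including $i=j$, define weights $p\in[0,1]^M$ and a number $Q$ by
$$
(p_g,\,Q)=\begin{cases}(x_{gj},\ \Delta)&\text{if }j\ne i,\\ (1-x_{gi},\ k+\Delta)&\text{if }j=i.\end{cases}
$$
Sort $M$ by nonincreasing value to $i$. Let $H$ be the shortest prefix with $p(H)\ge Q$, and let $\theta$ be the value to $i$ of its last good. If there is no such prefix, put $H=M$ and $\theta=0$.

In both cases, goods in $H$ are worth at least $\theta$ to $i$, other goods are worth at most $\theta$, and
$$p(H)<Q+1,\qquad \theta\,p(H)\ge\theta Q. \tag{4}$$

Give $j$ two vectors for this pair. The first is the indicator of $H$. The second equals $v_i(g)/\theta$ outside $H$ and zero on $H$; if $\theta=0$, it is the zero vector. Each $j$ receives $2n$ vectors in $[0,1]^M$. Lemma 1 yields a completion $A$ that avoids forbidden pairs and satisfies, for every $(i,j)$,
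$$
\Bigl||A_j\cap H|-\sum_{g\in H}x_{gj}\Bigr|\le\Delta,
\qquad
\Bigl|v_i(A_j\setminus H)-\sum_{g\notin H}v_i(g)x_{gj}\Bigr|\le\theta\Delta. \tag{5}
$$

*Removing goods from another bundle.* Let $j\ne i$ and put $T=A_j\cap H$. By (4) and (5), $|T|<2\Delta+1$. Also, $\sum_{g\in H}v_i(g)x_{gj}\ge\theta\,p(H)\ge\theta\Delta$. Hence
$$
v_i(A_j\setminus T)\le\sum_{g\notin H}v_i(g)x_{gj}+\theta\Delta\le v_i(x_j). \tag{6}
$$

*Adding goods to one's own bundle.* Now use the prefix $H$ of the pair $(i,i)$, and put $S=H\setminus A_i$. By (4) and (5), $|S|\le p(H)+\Delta<k+2\Delta+1$. Since $p_g\ge y_{gi}$ and $\sum_gy_{gi}\le k$,
$$
\begin{aligned}
v_i(H)-\sum_{g\in H}v_i(g)(x_{gi}+y_{gi})
&=\sum_{g\in H}v_i(g)(p_g-y_{gi})\\
&\ge\theta\Bigl(k+\Delta-\sum_{g\in H}y_{gi}\Bigr)\\
&\ge\theta\Delta+\sum_{g\notin H}v_i(g)y_{gi}.
\end{aligned}
$$
Adding the lower bound on $v_i(A_i\setminus H)$ from (5) gives
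$$
v_i(A_i\cup S)=v_i(H)+v_i(A_i\setminus H)\ge v_i(x_i)+v_i(y_i). \tag{7}
$$
Together, (7), (3) and (6) show that $v_i(A_i\cup S)\ge v_i(A_j\setminus T)$. ∎

**Maximin Share.** Proposition 6 of [1] shows that a PO frozen allocation need not have an $\alpha$-MMS completion for any constant $\alpha>0$. Its proof bounds the guarantee by $O(1/\log n)$. A variant of that instance gives the exact answer.

**Theorem 7.** *For additive valuations, every PO frozen allocation has a $1/n$-MMS completion, computable in polynomial time. For every $\alpha>1/n$, some PO frozen allocation has no $\alpha$-MMS completion.*

*Proof.* A PO frozen allocation has no envy cycle, since rotating bundles along such a cycle would be a Pareto improvement. Number the agents so that $v_i(F_j)\le v_i(F_i)$ whenever $j\le i$. Allocate $U$ by round robin in the order $1,\dots,n$.

Fix agent $i$. Let $u_1\ge u_2\ge\cdots$ be her values for the goods of $U$, padded with zeros, and put $R=\sum_{h\ge i}u_h$. Her pick in round $t$ is worth at least $u_{i+(t-1)n}$. Therefore $v_i(A_i)\ge v_i(F_i)+R/n$.

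In any completion, one of the first $i$ bundles contains none of her $i-1$ best unallocated goods. She values that bundle at most $v_i(F_i)+R$. Hence $\mu_i\le v_i(F_i)+R\le n\,v_i(A_i)$.

For the upper bound, choose $\varepsilon>0$ with $\varepsilon<\alpha$ and $1+\varepsilon<\alpha n$. There are $n$ unallocated goods, each worth $1$ to everyone. Agent $j$ has one frozen good $f_j$, with
$$
v_i(f_j)=\begin{cases}0&\text{if }j<i,\\ \varepsilon&\text{if }j=i,\\ n&\text{if }j>i.\end{cases}
$$
This is the only allocation of the frozen goods that gives everyone positive utility, so it is PO.

Placing one unallocated good in each bundle shows that $\mu_i\ge1$ for all $i$. Placing them all in the first bundle shows that $\mu_1\ge n$. An $\alpha$-MMS completion must therefore give an unallocated good to each of the agents $2,\dots,n$. Agent $1$ is left with utility at most $1+\varepsilon<\alpha\mu_1$, a contradiction. ∎

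## 6 Conclusion

EF1 completion is NP-complete for all three valuation classes considered in [1], but the classes differ sharply in approximability. We have determined the best polynomial-time guarantee for each, resolved the two lexicographic problems left open there, and found the exact maximin share guarantee.

Our results do not settle a larger question that also involves completion: whether a constant subsidy per agent eliminates envy for all monotone valuations with marginal values at most one. One dollar per agent suffices for additive valuations [15]. For monotone valuations, Dupré la Tour, Mackenzie and Suzuki [16] obtain $O(\log n)$, and the logarithm arises when they complete a partial allocation with fewer than $n$ goods remaining. We were unable to remove it.

## Appendix A: Omitted Material from Section 3

*Proof of Lemma 1.* Add zero vectors so that each bundle has exactly $r$ vectors. We move $x$ in steps until it is integral.

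Call an entry *floating* if it lies strictly between $0$ and $1$. Only floating entries are changed, so zero entries and frozen goods are preserved. Let $f_j$ be the current number of floating entries in column $j$, and let $f=\sum_jf_j$. These numbers never increase. Bundle $j$ is *large* if $f_j>10r$, *small* if $f_j\le20$, and *medium* otherwise.

**Phases.** A medium bundle is in *phase $s$*, where $s$ is the power of two with $s/2<f_j\le s$. Note that $s<20r$. Let $x_j^0$ be its column at the start of the phase. Let $a_1,\dots,a_{2r}$ be the vectors $\pm b/\sqrt s$, where $b$ ranges over the vectors given to $j$. Define
$$
w_h=\exp\langle a_h,\,x_j-x_j^0\rangle,\qquad \Phi=\sum_hw_h,\qquad q=\lfloor f_j/10\rfloor .
$$
We have $2\le q\le r$ and $q+1>s/20$.

Write $\bar a_h$ for $a_h$ restricted to the floating entries of column $j$. Then $\|\bar a_h\|\le1$. Consequently, the positive semidefinite matrix $W=\sum_hw_h\bar a_h\bar a_h^{\mathsf T}$ has trace at most $\Phi$.

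**One step.** Choose a unit vector $d$, supported on the floating entries and with columns $d_j$, subject to the following homogeneous linear constraints.

1. For each good $g$, $\sum_jd_{gj}=0$.
2. For each large bundle $j$, $d_j$ is orthogonal to the $r$ vectors given to $j$.
3. For each medium bundle $j$, $d_j$ is orthogonal to:
   - the column $x_j$ and the vector $\sum_hw_h\bar a_h$;
   - the $q$ vectors $\bar a_h$ with the largest weights $w_h$;
   - $q$ orthonormal eigenvectors of $W$ belonging to its $q$ largest eigenvalues.

A good with a floating entry has at least two, so at most $f/2$ constraints of the first type are nontrivial. A large bundle contributes $r<f_j/10$ constraints. A medium bundle contributes $2q+2\le3q\le3f_j/10$. There are at most $4f/5$ constraints in total, so $d$ exists whenever $f>0$.

Choose the sign of $d$ so that $\langle d,x\rangle\ge0$. Replace $x$ by $x+\lambda d$, where $\lambda\in(0,1]$ is as large as possible subject to all entries staying in $[0,1]$.

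The matrix $x$ remains a fractional completion, and $\|x\|^2$ increases by at least $\lambda^2$. Since $\|x\|^2\le m$, there are at most $m$ steps with $\lambda=1$. Every other step makes an entry integral. The process therefore ends after at most $(n+1)m$ steps.

**The error in one phase.** Fix a medium bundle $j$ and a phase $s$. The $(q+1)$st largest eigenvalue of $W$ is at most $\Phi/(q+1)\le20\Phi/s$. Thus
$$
d_j^{\mathsf T}Wd_j\le\frac{20\Phi}{s}\|d_j\|^2 .
$$
Each exponent changes by at most $1$ in a step, and $e^z\le1+z+z^2$ for $|z|\le1$. The linear term vanishes because $d_j$ is orthogonal to $\sum_hw_h\bar a_h$. The new potential therefore satisfies
$$
\Phi'\le\Phi\Bigl(1+\frac{20\lambda^2\|d_j\|^2}{s}\Bigr). \tag{8}
$$
Since $d_j$ is orthogonal to $x_j$, the step increases $\|x_j\|^2$ by exactly $\lambda^2\|d_j\|^2$. At most $s$ entries of this column move during the phase, so these increases sum to at most $s$. Initially $\Phi=2r$. By (8), $\Phi\le2re^{20}$ throughout the phase, including after its last step.

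A weight that changes in a step is not among the $q$ largest. Before that step it is at most
$$\frac{\Phi}{q+1}\le\frac{40re^{20}}{s},$$
and the step multiplies it by at most $e$. All weights start at $1$, and $s<20r$. Hence every exponent stays at most $21+\ln(40r/s)$. Since both signs of each vector are included, the total change in $b(x_j)$ during the phase has absolute value at most
$$
\sqrt s\,\bigl(21+\ln(40r/s)\bigr). \tag{9}
$$

**The total error.** While a bundle is large, $b(x_j)$ does not change. After it becomes small, $b(x_j)$ changes by at most $20$.

Let $s_0$ be the largest power of two below $20r$, so that $s_0\ge10r$. The phases have $s=s_02^{-h}$ for distinct integers $h\ge0$. Summing (9) bounds the total error by
$$
20+\sqrt{20r}\,\sum_{h\ge0}2^{-h/2}(23+h)=O(\sqrt r).
$$

**Precision.** Exact real arithmetic is not needed. In the third type of constraint, replace $x_j$, $\sum_hw_h\bar a_h$ and the eigenvectors by rational approximations with sufficiently small inverse-polynomial error. Compare the weights to the same accuracy, and scale $d$ to have length between $1/2$ and $1$. The constraints of the first two types, and the orthogonality to the selected vectors $\bar a_h$, remain exact.

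Each step then adds only an inverse-polynomial error to the estimates above. Over polynomially many steps, this affects only the constant $C$. The directions have polynomial bit length, independently of the current denominators of $x$. A common denominator of $x$ therefore grows by only polynomially many bits per step, and the algorithm runs in polynomial time. ∎
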